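# Logarithmic creep of a classical Bean state at zero temperature: an exact result from entropic barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a classical vortex model with short range repulsion, random pinning and Metropolis dynamics creeps logarithmically at zero temperature. The model is a one-dimensional Restricted Occupancy Model with tuned well depths. Its magnetisation approaches the Bean form with a slope proportional to $(\ln t)^{-1/\mu}$, where $\mu=1$ or $1/2$, and we find the prefactors exactly. The creep rate has a plateau $1/(\mu\ln t)$, independent of temperature and field, over a number of decades that diverges with the sample size. We also show that zero temperature penetration stops at a finite depth in the two-dimensional model previously simulated.

---

In many type II superconductors the magnetic relaxation rate levels off on cooling, instead of following the Arrhenius factor to zero [1–3]. The usual explanation is quantum tunnelling of vortices [2], although it fails quantitatively in a number of materials (see [1]).

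Several classical explanations have been offered. A gapless distribution of barriers can make thermal creep appear to saturate [4], and so can the nonlinear barriers of strong pinning theory [5]. Both need thermal activation. Nicodemi and Jensen [1] proposed that a system far from equilibrium keeps relaxing along rare flat or downhill directions of its energy landscape. Their simulations of a Restricted Occupancy Model (ROM) showed a finite creep rate as $T\to0$ over $10^6$ sweeps. They fitted the relaxation with the interpolation formula of collective creep [6], whose late time form is $(\ln t)^{-1/\mu}$. Simulations cannot decide whether such creep is a transient, and we know of no derivation of this law for vortices without activation or tunnelling.

Slow relaxation without energy barriers is known in other settings. The closest are the mean field backgammon model [7], chains with specially chosen or constrained rates [8,9], and constrained chains coupled to a boundary bath, for which exponentially long thermalisation times have been proved [10]. In a vortex model the constraints must instead come from the Hamiltonian, and one must control a whole density profile.

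We show below that this can be done. Flux crosses each terrace of the profile by the passage of domain walls. These move at constant energy but lose entropy on the way. The resulting barrier grows as the profile flattens, and we obtain upper and lower bounds that agree to leading order.

***The model –*** We consider half of a slab, coarse grained into cells $x=1,\dots,L$ with occupancies $0\le n_x\le N_{c2}$. The ROM Hamiltonian [1] is

$${\cal H}=\tfrac12\sum_{x,y}n_xA_{|x-y|}n_y-\tfrac12A_0\sum_xn_x-\sum_xA^p_xn_x .$$

We keep the repulsion up to second neighbours and require $A_0>2A_1>6A_2>0$. An example is $(A_0,A_1,A_2)=(1,\,0.28,\,0.08)$, whose first two values are those of [1]. We write

$$J_1=A_0-2A_1+A_2,\qquad J_2=A_1-2A_2,\qquad J_3=A_2,$$

so that $J_1,J_2>J_3>0$. We also set $a_1=J_1+J_2+J_3$, $a_2=J_2+J_3$ and $a_3=J_3$.

Block $k$ consists of the cells $5k+1,\dots,5k+5$. The pinning $A^p$ has a periodic part, equal to $(0,J_2,J_2+J_3,J_3,0)$ on each block. In addition, independently for each $k\ge2$ and with probability $p$, a well of depths $a_2(1,2,2,1)$ is added on the cells $5k-1,\dots,5k+2$. We put $\chi_k=1$ if this well is present and $\chi_k=0$ otherwise.

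The cells $x\le0$ form a reservoir held at occupancy $N$, the applied field. They interact with the sample, and their chemical potential is $(A_0+2A_1+2A_2)N-A_0/2$. No vortex passes beyond $x=L$.

Bond $i$ joins cells $i$ and $i+1$. Forward and backward hops across each bond are attempted at the rings of independent unit rate Poisson clocks and accepted by the Metropolis rule. A forward hop releases the energy

$$F_i=a_1(n_i-n_{i+1}-1)+a_2(n_{i-1}-n_{i+2})+a_3(n_{i-2}-n_{i+3})+A^p_{i+1}-A^p_i \tag{1}$$

for $i\ge1$, and

$$F_0=A_0(N-n_1-\tfrac12)+A_1(N-n_2)+A_2(N-n_3) \tag{2}$$

at the edge. A backward hop costs $F_i+2a_1$, or $F_0+A_0$ at the edge. At $T=0$ a hop is *allowed* if it respects the occupancy bounds and does not raise the energy. It is *flat* if the energy is unchanged.

The sample is empty at $t=0$. We study the magnetisation $M(t)=\langle L^{-1}\sum_xn_x\rangle-N$, averaged over pins and dynamics, and the creep rate $S=-\partial\ln|M|/\partial\ln t$.

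***Results –*** A Bean profile [11] that loses one vortex per length $\ell$ has the magnetisation

$$M_B(\ell)=-\frac1L\int_0^L\min(N,x/\ell)\,dx .$$

We find that the model follows this profile with

$$\ell(t)=\frac{5\log_2t}{|1-2p|}\quad(p\ne\tfrac12),\qquad\quad \ell(t)=\frac52(\log_2t)^2\quad(p=\tfrac12). \tag{3}$$

Throughout, $C$ denotes constants that depend at most on $p$.

**Theorem.** *Let $T=0$, $0\le p<1$ and $0<\delta<1$. There is a time $t_*(p,\delta)$ such that, for $t\ge t_*$ and all $1\le N\le N_{c2}\le\min(L,t^{\delta/15})$,*

$$M_B\big((1-\delta)\ell(t)\big)-C\;\le\;M(t)\;\le\;M_B\big((1+\delta)\ell(t)\big)+C. \tag{4}$$

In the fully penetrated state, $\ell\ll L\le N\ell$, and for $\ln N_{c2}\ll\ln t$, this gives

$$M(t)\simeq-\frac{L}{2\ell(t)}\propto(\ln t)^{-1/\mu},$$

with $\mu=1$ for $p\neq1/2$ and $\mu=1/2$ for $p=1/2$. The average of $S$ over $\ln t$, between $t$ and $t^{1+\eta}$ with $\eta$ fixed, is therefore

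$$S_a\simeq\frac{\ln(1+\eta)}{\eta}\,\frac1{\mu\ln t}. \tag{5}$$

For small $\eta$ this is the plateau $1/(\mu\ln t)$ familiar from thermal collective creep [6], here obtained at $T=0$. For $L=N=N_{c2}$ it holds throughout $\ln L\ll\ln t\ll L^{\mu}$.

The proof has five steps.

**(i) No passing.** Let $u_i=\sum_{x>i}n_x$, so that $n_x=u_{x-1}-u_x$ and $u_i=0$ for $i\ge L$. A forward hop, or *firing*, of bond $i$ raises $u_i$ by one.

By (1) and (2), $F_i$ is a non-decreasing function of every $u_j$ with $j\ne i$. Away from the edge the coefficient of $u_j$ is $J_{|i-j|}$. The occupancy conditions are monotone in the same sense. Hence, if $u\ge v$ and $u_i=v_i$, a forward hop at $i$ allowed in $v$ is allowed in $u$, and a backward hop allowed in $u$ is allowed in $v$.

This is Middleton's no-passing property [12]. It gives two comparison rules for processes driven by the same clocks as $u$:

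- $u^+$ stays above $u$ if it makes every allowed forward hop, and only allowed backward hops.
- $u^-$ stays below $u$ if it makes only allowed forward hops, and every allowed backward hop. It may also be lowered at will.

**(ii) The flat directions.** On the infinite line, let $m^0$ be the configuration equal to $(\chi_k,0,1,0,1)$ on block $k$. We classify the bonds as follows:

- $5k+1$ and $5k+3$ are of type P;
- $5k+2$ and $5k+4$ are of type Q;
- $5k$ is of type R$^+$ if $\chi_k=0$, and of type R$^-$ if $\chi_k=1$.

We order them: first all R$^+$, then P from left to right, then all R$^-$, then Q from right to left. Between any two bonds at distance at most 3 we draw an arrow from the earlier to the later. Substituting $m^0$ in (1) gives

| Bond $i$ | $-F_i$ |
|---|---|
| $5k$ | $\chi_k(J_1+J_2+J_3)$ |
| $5k+1$ | $(1-\chi_k)J_1+J_3$ |
| $5k+2$ | $2J_1+2J_2+J_3$ |
| $5k+3$ | $(2-\chi_{k+1})J_2+(1-\chi_k)J_3$ |
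| $5k+4$ | $2J_1+J_2+2J_3$ |

Each entry is the total weight of the incoming arrows. Thus

$$-F_i=\sum_{j\to i}J_{|i-j|},\qquad F_i+2a_1=\sum_{i\to j}J_{|i-j|}. \tag{6}$$

A forward hop is therefore allowed exactly at a *source*, where all arrows point out. A backward hop is allowed exactly at a *sink*, where all arrows point in. Both hops are flat.

Firing $i$ lowers $F_i$ by $2a_1$ and raises $F_j$ by $J_{|i-j|}$. So (6) remains true if we reverse the arrows at $i$. This is the source-to-sink move of chip-firing theory [13]. In every state $m$ reached in this way, $m_x=1$ if bond $x$ points to bond $x-1$, and $m_x=0$ otherwise. Adding a constant to all occupancies leaves (1) unchanged.

Two phases occur as the bonds fire in order.

- In phase $\mathsf A$ the R$^+$ have fired. They are *free*: each can unfire and refire independently. With the free bonds fired, a block away from the random wells reads $(1,0,1,0,0)$.
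- In phase $\mathsf B$ the P have also fired. The R$^+$ are now locked and the R$^-$ are free. With the free bonds fired, such a block reads $(0,1,0,1,0)$.

Firing the Q as well restores $m^0$, with one more vortex having crossed every bond. The state $m^0$ has no sink, since each P points to the next P, each Q to the Q on its left, and each R to some Q. Similarly, $\mathsf A$ and $\mathsf B$ have no source once their free bonds have fired.

A vortex is thus transported in two stages. A *P wall* moves to the right, turning $\mathsf A$ into $\mathsf B$. A *Q wall* then moves to the left, turning $\mathsf B$ back into $\mathsf A$. Both walls have $\mathsf B$ on their left and $\mathsf A$ on their right. In a state with one wall, the only possible sources and sinks are the free R and the two P (or Q) bonds on either side of the wall.

**(iii) The entropic barrier.** Confine a wall to a stretch of $b$ blocks. Let only its $r\le Cb$ bonds of type P (or Q) move, together with the R within distance 3 of them. We call this Markov chain the *wall chain*. Its rates are symmetric, so the uniform measure is reversible.

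Let $\Omega_j$ be the set of states in which the wall has advanced $j$ steps, and let $\tau$ be the time taken to reach $\Omega_r$. Each $\Omega_j$ is a hypercube of free bonds. Up to $O(1)$ exceptions, these are the R$^-$ to the left of the wall and the R$^+$ to its right. For a wall in block $k$ we therefore have

$$\log_2|\Omega_j|={\rm const}-Y_k+O(1),\qquad Y_k-Y_{k-1}=1-2\chi_k . \tag{7}$$

The random walk $Y$ acts as a potential of purely entropic origin.

**Lemma.** *(a) If the range of $Y$ on the stretch is at most $h+O(1)$, then $\langle\tau\rangle\le Cb^42^h$ from any initial state.*

*(b) If $Y$ is higher by $h$ at the final end of the stretch than at the starting end, then ${\rm Prob}(\tau\le t)\le C(1+t)2^{-h}$ from a uniform initial state.*

For (b), the stationary weight of $\Omega_r$ is at most $C2^{-h}$ by (7). So is the stationary rate of entry into $\Omega_r$, since entry requires the firing of one particular bond.

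For (a), take a function $f$ that vanishes on $\Omega_r$. Let $D$ be the sum of its squared differences over all edges of the chain, and $\bar f_j$ its mean on $\Omega_j$. Let $\omega_-$ and $\omega_+$ be the smallest and largest $|\Omega_j|$. A hypercube has spectral gap 2, so

$$\sum_j\sum_{\Omega_j}(f-\bar f_j)^2\le D/2 .$$

A step of the wall locks at most one R and frees at most one. It therefore maps a face of $\Omega_j$ bijectively onto a face of $\Omega_{j+1}$, and each face contains at least half of its cube.

By the Cauchy–Schwarz inequality, the mean of $f$ on each face differs from the mean on its cube by at most $(D/\omega_-)^{1/2}$. The means on the two faces differ by at most $(2D/\omega_-)^{1/2}$. Since $\bar f_r=0$, we get $|\bar f_j|\le4r(D/\omega_-)^{1/2}$, and so

$$\sum f^2\le17r^3(\omega_+/\omega_-)D\le Cb^32^hD .$$

The chain killed on $\Omega_r$ thus has lowest eigenvalue $\lambda\ge(Cb^32^h)^{-1}$. It has at most $e^{Cb}$ states, so ${\rm Prob}(\tau>t)\le e^{Cb-\lambda t}$. Integration gives (a).

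We also need the number of steps $b(h)$ after which the range of $Y$ first equals $h$. For $p\ne1/2$, its mean is $(1+o(1))h/|1-2p|$. For $p=1/2$, extending the range from $s-1$ to $s$ takes $s$ steps on average, so the mean is $h(h+1)/2$. In both cases $b(h)$ is at most the exit time of the walk from $(-h,h)$, and hence has an exponential tail on the scale of its mean. In particular $\langle b^2\rangle\le C\langle b\rangle^2$, and a cutoff at $h^3$ does not change the asymptotic mean.

**(iv) Upper bound on the flux.** Put $h=\lceil(1+\delta/3)\log_2t\rceil$ and $k_0=0$. Given $k_{j-1}$, follow $Y$ from block $k_{j-1}+4$ until its range reaches $h$. Let $k_j$ be the first index at least four blocks further on with $\chi_{k_j}=\chi_{k_j+1}=0$. The mean of $5(k_j-k_{j-1})$ is at most $\ell_+=5\langle b(h)\rangle+C$.

We build $u^+$ on the half line from $N$ terraces. Terrace $j$ occupies the blocks $k_{j-1},\dots,k_j-1$ and has occupancies $N-j+m_x$, where $m$ is a state with one wall. The wall is confined to the stretch between the two extreme points of $Y$ just found. We use a P wall if the maximum is on the right and a Q wall otherwise, so that Lemma (b) applies. Each wall chain starts uniformly distributed, and free bonds outside it are kept fired.

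Finally, we replace $m$ on the first block of each terrace by $(1,1,1,0,1)$, and leave the line empty from block $k_N$ on.

We must check that the junctions between terraces cannot fire. After subtracting the lower level, a junction reads

$$(2,1,2,1,1\;|\;1,1,1,0,1\;|\;0,1,0,1,0).$$

Number these cells $-4,\dots,10$. Only the bonds $-2,\dots,7$ differ from those of a pure phase, and no random well touches their cells. Equation (1) gives

| $i$ | $-F_i$ | $i$ | $-F_i$ |
|---|---|---|---|
| $-2$ | $J_2-J_3$ | $3$ | $J_2-J_3$ |
| $-1$ | $J_1+J_3$ | $4$ | $2J_1+J_2+2J_3$ |
| $0$ | $J_1+J_2$ | $5$ | $J_2$ |
| $1$ | $J_1$ | $6$ | $2J_1+2J_3$ |
| $2$ | $J_1-J_3$ | $7$ | $J_2-J_3$ |

All entries are positive, so every forward hop at a junction is uphill. At the sample edge the entries with $i\ge1$ are the same, and $F_0=-A_0/2$. At the foot of the last terrace the final vortex has $F=J_3-J_2<0$, and the cells beyond it are empty.

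The only allowed forward hops in $u^+$ are thus those of the wall chains, until some wall reaches its final end. The backward hops of these chains are flat.

We fix the additive constant by $u^+_{L+2}(0)=1$. No bond has more than two positions in a wall chain, so $u^+_i\ge0$ for all $i\le L+2$ at all times. By (i) and Lemma (b), $u\le u^+$ up to time $t$, except with probability $CNt^{-\delta/3}$. Counting the vortices in $u^+$ gives

$$u_0(t)\le NL-\sum_{j=1}^N(L-5k_j)_++2N+2 .$$

The exceptional event contributes at most $CN_{c2}^2t^{-\delta/3}\le C$ to $M$. Averaging over the pins with Jensen's inequality, we obtain

$$M(t)\le-\sum_{j=1}^N(1-j\ell_+/L)_++C\le M_B(\ell_+)+C .$$

For large $t$ we have $\ell_+\le(1+\delta)\ell(t)$, which proves the right half of (4).

**(v) Lower bound on the flux.** Now put $h=\lfloor(1-\delta/3)\log_2t\rfloor$ and $k_0=1$. Let $k_j$ be the first index at which the range of $Y$ on $[k_{j-1},k_j]$ reaches $h$, or $k_{j-1}+h^3$ if that is smaller. Define

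$$x_j=5k_j+3,\qquad X=\min(L,x_N),\qquad \nu_x=N-1-\#\{1\le j<N:\,x_j<x\}.$$

The process $u^-$ has occupancies $\nu+m$. It starts from $m=m^0$ and $u^-_0=0$, so initially $u^-_i\le0$ for $i\ge0$.

Since $\nu$ is non-increasing, it adds a non-negative amount to each $F_i$ in (6). This amount is strictly positive at the P bond $x_j$ and at the Q bond $x_j+1$, for $1\le j<N$. The reservoir can only increase $F_1$ and $F_2$ further. By (2), $F_0>0$ when bond 0 is a source, and $F_0+A_0>0$ always.

Hence every source may fire, and backward hops are allowed only at sinks. Moreover, the bonds $x_j$ and $x_j+1$ never unfire. The steps of the profile act as ratchets for both kinds of wall.

The bonds $i<0$ do not exist in the sample. Those with $i\ge X$ cannot spoil the comparison while $u^-_X\le0$. We may therefore move both sets as we please.

A *cycle* is defined as follows. A P wall crosses the stretches between consecutive steps from left to right, and a Q wall then crosses them from right to left. The two outermost stretches extend two blocks into the regions $i<0$ and $i\ge X$. There we impose the ratchets ourselves and advance all further bonds by hand. After each crossing we unfire all free R, and we keep those outside the current stretch unfired.

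Each crossing is a wall chain, and it makes every allowed backward hop. By (i), $u^-\le u$ throughout. A cycle has at most $2N$ crossings and raises every $u^-_i$ by one.

We run $K=\sum_{x=1}^X(\nu_x+m^0_x)-2$ cycles, or none if this number is negative. No bond advances by more than $K+1$, so $u^-_X\le0$ as required. Afterwards $u^-$ can remain at rest, because $m^0$ has no sink.

Since $K\le CN^2h^3$, Lemma (a) bounds the mean total duration by $CN^3h^{15}2^h$. By Markov's inequality $u_0(t)\ge K$, except with probability $CN^3h^{15}t^{-\delta/3}$. As $N\le t^{\delta/15}$, the exception contributes $o(1)$ to $M$. Also,

$$NL-K\le2+\sum_{x=1}^L\min\big(N,\,1+\#\{j\ge1:\,x_j<x\}\big).$$

The increments $5(k_j-k_{j-1})$ are independent and identically distributed. Call their mean $\ell_-$ and their second moment $s_2$. Lorden's inequality [14] states that the expected number of partial sums in $[0,x]$ is at most $x/\ell_-+s_2/\ell_-^2$. Here the last term is at most $C$.

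Concavity of the minimum now gives $M(t)\ge M_B(\ell_-)-C$. For large $t$ we have $\ell_-\ge(1-\delta)\ell(t)$, which completes the proof of (4). ∎

The same bounds apply at small fields. For $p=0$, fixed $N$ and a semi-infinite sample, each terrace has $h+O(1)$ blocks, and a block at level $\nu$ holds $5\nu+2$ vortices. The total flux therefore satisfies

$$u_0(t)/\log_2t\;\to\;N(5N-1)/2$$

in probability.

The law is also insensitive to the sweep rate, as observed in [1]. The forces increase with $N$. By (i), a field ramp that ends before $t/2$ gives a mean flux between those of the sudden protocol at times $t/2$ and $t$.

We next consider $T>0$. Suppose that the couplings are multiples of $2\Delta$; in our example $\Delta=0.02$. Every uphill hop then costs at least $\Delta$. The dynamics coincides with that at $T=0$ until the first such hop, so

$$|M_T(t)-M_0(t)|\le2LN_{c2}\,t\,e^{-\Delta/T}.$$

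Equations (4) and (5) therefore hold on the whole interval $0\le T\le\Delta/\ln(LN_{c2}t)$.

At positive temperature the well depths need not be tuned exactly. Take $p=0$, and perturb each $A^p_x$ arbitrarily by at most $\epsilon\ll T$. On half of the above temperature interval, the formerly uphill hops remain negligible and the downhill hops keep rate one. The formerly flat hops acquire rates between $e^{-2\epsilon/T}$ and 1 that depend only on the bond and the direction, so (i) survives. The wall chains remain reversible, with weights changed by factors of at most $e^{C\epsilon b/T}$. Since $b=O(h)$, the relative change in $\ell(t)$ is $O(\epsilon/T)$.

At $T=0$, on the other hand, flat hops are necessary. Suppose that there are none, as holds almost surely for continuously distributed pins. Undoing a forward hop is then uphill, and later forward hops elsewhere do not lower its cost. No backward hop ever occurs. There are at most $N_{c2}L^2$ forward hops, so relaxation ends after a mean time of at most $N_{c2}L^2$.

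Flat hops must also connect distant regions, and this fails in the two-dimensional model of [1]. There $A_0=1$, $A_1=0.28$, and each site independently carries a pin of depth $0.3$ with probability $1/2$. We take $T=0$, an initially empty sample, and a reservoir of fixed chemical potential $\varphi\ge0$.

A hop between a pinned and an unpinned site has $50\,\Delta E=50i+14j\pm15$ with integers $i,j$. This number is odd, so the hop releases at least $0.02$ whenever it is accepted. When ${\cal N}$ vortices are present, the total energy released is at most $(\varphi+0.3){\cal N}$. At least half of these vortices have thus made no more than $q=100(\varphi+0.3)$ such hops.

They occupy sites joined to an edge by a path that changes type at most $q$ times. If such a path reaches a distance $d$, it contains a piece of a single type with diameter at least $d/(q+1)-1$. Site percolation on the square lattice has $p_c>1/2$, and subcritical cluster radii have exponential tails [15]. Hence the expected number of these sites per unit edge length is bounded. Each holds at most $N_{c2}$ vortices, so the mean flux per unit edge length is bounded uniformly in $t$ and $L$. In that model, zero temperature penetration is confined to a surface layer for all time.

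***Discussion –*** We have shown that the mechanism proposed by Nicodemi and Jensen can sustain creep asymptotically, and we have obtained its law. No vortex climbs an energy barrier, yet the Bean slope decays as $(\ln t)^{-1/\mu}$. The role of the activation exponent $U/T$ is played by the entropy that a wall loses in crossing a terrace. This grows linearly with the terrace width when $Y$ has a drift. Without drift it grows as the square root, as in Sinai diffusion [16]. These two cases give the two values of $\mu$.

The result has definite limits. It concerns a one-dimensional model with second neighbour repulsion, in which the positions of the wells are random but their depths are matched to the interaction. Some degeneracy is unavoidable, since generic pins stop the $T=0$ dynamics of this model in polynomial time. Our last argument shows that a finite density of flat moves is not enough either. We have not treated persistent creep in two dimensions, and we do not claim that any particular material realises our potential.

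What the theorem does establish is that a temperature independent creep rate can be entirely classical, even when it persists over arbitrarily many decades and has the collective creep form. Such data alone do not demonstrate tunnelling. The entropic mechanism is distinguished by its prefactors, which in (3) and (5) contain no energy scale at all.
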